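\documentclass[letterpaper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{set}[thm]{Setting}

\def\R{{\mathbf R}}
\def\cB{\mathcal{B}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We determine the convergence exponent in Tarry's problem for polynomials in any number of variables whose homogeneous components have prescribed degrees, provided that the set of degrees has enough gaps. This covers even polynomials, odd polynomials and, in each dimension, all but an exponentially small proportion of the sets of degrees.
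\end{abstract}

\title[Tarry's problem for incomplete polynomials]{Tarry's problem for incomplete polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\subsection{Main results}

Let $D$ be a finite set of positive integers with largest element $k\geq 2$. Let $\cP_D$ be the space of real polynomials in $n$ variables all of whose monomials have degree in $D$. The \emph{convergence exponent} $p(n,D)$ in Tarry's problem is the infimum of the $p>0$ for which
\[
I(P)=\int_{[0,1]^n}e^{iP(x)}\,dx
\]
lies in $L^p(\cP_D)$. It governs the absolute convergence of the singular integral of the Diophantine system $\pm x_1^\alpha\pm\dots\pm x_s^\alpha=0$, where $x_i\in{\mathbf Z}^n$ and $|\alpha|\in D$. Call $D$ \emph{complete} if $D=\{1,\dots,k\}$, and put
\[
K=\sum_{j\in D}\binom{j+n-1}{n}.
\]
The problem goes back to Hua. Arkhipov, Karatsuba and Chubarikov \cite{AKC,ACK} solved it in one variable: $p(1,D)$ is $K+1$ if $D$ is complete and $K$ otherwise. They also raised the problem in several variables.

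We extend their theorem on incomplete polynomials to every dimension, under a gap condition:

\begin{thm}\label{thm:main}
Let $n\geq 2$, and assume one of the following:
\begin{enumerate}
\item[(a)] $D$ contains no two consecutive integers;
\item[(b)] every element of $D$ other than $k$ is smaller than $k/2$;
\item[(c)] there are at least $2^{n-1}k$ pairs of integers $j\notin D$, $j'\in D$ with $k/2\leq j\leq j'-2$.
\end{enumerate}
Then $I\in L^p(\cP_D)$ if and only if $p>K+n-1$.
\end{thm}

Case (a) includes the even polynomials and the odd polynomials of any degree. Case (b) includes a form of degree $k$ perturbed by an arbitrary polynomial of degree less than $k/2$. For fixed $n$, the proportion of the sets $D$ with largest element $k$ that fail (c) tends to zero exponentially in $k$.

Theorem~\ref{thm:main} comes from a two-sided bound that holds for every $D$. Let $D_0=D\cup\{0\}$, and let $f_\nu(j)=\binom{j+\nu-1}{\nu-1}$ be the dimension of the space of forms of degree $j$ in $\nu$ variables. Define
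\begin{equation}\label{eq:e}
e_\nu=\sum_{j,\,j+1\in D_0}f_\nu(j)\;-\sum_{\substack{j\notin D_0,\ j'\in D\\ 0\leq j\leq j'-2}}f_\nu(j),
\qquad e=\max\{0,e_1,\dots,e_n\}.
\end{equation}

\begin{thm}\label{thm:general}
Let $n\geq 2$ and let $D$ be arbitrary.
\begin{enumerate}
\item[i)] If $p>K+\max\{n-1,e\}$, then $P\mapsto\int_\Pi e^{iP}dx$ lies in $L^p(\cP_D)$ for every bounded semialgebraic set $\Pi\subset\R^n$.
\item[ii)] If $0<p\leq K+n-1$, then $I\notin L^p(\cP_D)$.
\end{enumerate}
\end{thm}

For complete $D$, the bounds $K+1\leq p(n,D)\leq nK+n$ are due to Ikromov \cite{Ik} and to \cite{AKC}. Mockenhaupt \cite{Mo} found $p(n,\{1,2\})=2n+2$. Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ} proved that $p(2,D)=K+2$ for complete $D$, so Theorem~\ref{thm:main} needs some hypothesis on $D$. Among incomplete systems, Chahkiev \cite{Ch2} treated binary forms, and quadratic phases are studied in \cite{ISA}. Further bounds and special cases are in \cite{Ch1} and the references of \cite{BGZZ}. Forms in $n$ variables correspond to complete polynomials in $n-1$ variables, and for $D=\{k\}$ and $n\leq 3$ our exponent agrees with those of \cite{AKC,BGZZ}. When $D$ has several elements there is no such correspondence. The sets on which $P$ is stationary need not be cones, and the homogeneous components of $P$ can cancel along them. The number $e$ measures what this costs in our argument.

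When $e>n-1$, the two bounds in Theorem~\ref{thm:general} do not meet, and we do not settle the following.

\begin{question}
Is $p(n,D)=K+n-1$ for every incomplete set $D$?
\end{question}

\subsection{Outline}
Section~\ref{sec:bg} collects the tools from o-minimal geometry and proves a volume estimate for jets (Lemma~\ref{lem:prep}). In Section~\ref{subsec:red} we reduce the upper bound to a statement about polynomials whose stationary set stays away from hyperplanes through the origin (Theorem~\ref{thm:broad}). This reduction uses two known ideas. Trading oscillation for the bounded variation of a definable function is the stationary set method of \cite{BGZZ}. The induction on scales is the broad--narrow argument of Bourgain and Guth \cite{BG}. We prove Theorem~\ref{thm:broad} in Section~\ref{subsec:broad} by projecting successively from $n$ points of the stationary set. The lower bound, in Section~\ref{subsec:lower}, adapts the constructions of \cite{AKC,BGZZ}.

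\section{Background}\label{sec:bg}

\subsection{Definable families}
\emph{Definable} means definable in the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}. We use $C^r$ cell decomposition and definable choice \cite{vdD,DM}. In particular, a definable function is $C^r$ off a closed null set. Also, a function of one variable in a definable family is $C^1$ and monotone on each of a uniformly bounded number of intervals, which cover all but finitely many points of its domain. By a theorem of Cluckers and Miller \cite[Theorem 1.3]{CM}, if $f(b,x)$ is semialgebraic and integrable in $x$ for every $b$, then $b\mapsto\int f(b,x)\,dx$ is definable. We write $|Z|$ for the Lebesgue measure of a set $Z$.

\begin{lem}\label{lem:generic}
Let $f\colon(0,1)^a\to\R$ belong to a definable family, and let $\tau>0$ and $0<\lambda_0<\lambda_1$. Outside a set of measure at most $C\tau(1+\log(\lambda_1/\lambda_0))$, we have
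\[
|f|\leq\lambda_1\ \Longrightarrow\ |\nabla f|\leq\tau^{-1}\max\{|f|,\lambda_0\}.
\]
The constant $C$ depends only on the family.
\end{lem}

\begin{proof}
Piecewise monotonicity on the lines parallel to the axes gives $\int_{\{|f|\leq\lambda\}}|\nabla f|\leq C\lambda$. Hence the set where $|f|\leq\lambda$ and $|\nabla f|>\lambda/(2\tau)$ has measure at most $C\tau$. Take the union over the numbers $\lambda=2^j\lambda_0\leq2\lambda_1$ with $j\geq0$.
\end{proof}

The next lemma is an elementary relative of the Yomdin--Gromov parametrization.

\begin{lem}\label{lem:charts}
Fix $q,\eta>0$. Let $0<\delta<1/2$, and let $Z\subset\R^b\times[-\delta^{-q},\delta^{-q}]^a$ belong to a definable family. Then $Z$ is a disjoint union of definable sets $Z^0,\dots,Z^s$, with $s\leq C$, such that:
\begin{enumerate}
\item[i)] the fibers of $Z^0$ over $\R^b$ have measure at most $C\delta^q$;
\item[ii)] for each $i\geq1$ there are a number $J\geq\delta^C$ and a definable map $\phi$ such that, for every nonempty fiber $Z^i_y$, the map $\phi(y,\cdot)\colon(0,1)^a\to Z^i_y$ is a $C^1$ diffeomorphism with
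\[
J\leq|\det D_z\phi|\leq\delta^{-a\eta}J.
\]
\end{enumerate}
The constant $C$ depends only on $q,\eta$ and the family. The sets $Z^i$ and the maps $\phi$ belong to finitely many definable families, which depend only on the same data.
\end{lem}

\begin{proof}
We use induction on $a$, the case $a=0$ being trivial. Take a $C^1$ cell decomposition of the whole family. The cells that are graphs in the last variable go into $Z^0$. Consider a band $\{g<x_a<h\}$ over a cell $W$. The part where $h-g<\delta^{aq}$ goes into $Z^0$. The rest of $W$ splits into boundedly many sets on each of which $J'\leq h-g<\delta^{-\eta}J'$ for a number $J'\geq\delta^{aq}$. Apply the induction hypothesis to these sets, with $2q$ in place of $q$. Put the band over the discarded part into $Z^0$, and extend each chart by $x_a=g+z_a(h-g)$.
\end{proof}

We call $\phi$ a \emph{chart} and $J$ its \emph{size}.

\subsection{Spaces of polynomials}
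Let $\cH_j(\nu)$ be the space of real forms of degree $j$ in $\nu$ variables. Put
\[
\cP(\nu)=\bigoplus_{j\in D_0}\cH_j(\nu)\quad\text{and}\quad\cP=\cP(n)=\R\oplus\cP_D.
\]
Volumes in these spaces are taken in the monomial basis. For $A\in GL_n(\R)$, the map $P\mapsto P\circ A$ on $\cP$ has determinant $(\det A)^K$. Define
\[
K_\nu=\sum_{j\in D}\binom{j+\nu-1}{\nu},\qquad a_\nu=\sum_{j\in D}\binom{j+\nu-2}{\nu}.
\]
Then $K_n=K$ and
\begin{equation}\label{eq:K}
K_\nu=K_{\nu-1}+a_\nu,\qquad K_{\nu-1}=\dim\cP(\nu)-\dim\cP(\nu-1).
\end{equation}
Let $h_j$ be the number of elements of $D$ larger than $j$. Since $\binom{j+\nu-2}{\nu}=\sum_{i\leq j-2}f_\nu(i)$, the definition \eqref{eq:e} can be rewritten as
\begin{equation}\label{eq:e2}
e_\nu=\sum_{j\in D_0}h_jf_\nu(j)-a_\nu.
\end{equation}

Let $B\subset\R^n$ be the closed unit ball. The Remez inequality (see \cite{CW}) says that
\begin{equation}\label{eq:remez}
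|\{x\in B:|P(x)|\leq1\}|\leq C\|P\|^{-1/k}\quad\text{for }P\in\cP.
\end{equation}
Finally, if $\cB$ is an ellipsoid centered at the origin and $W$ is a linear subspace, we write $\cB/W$ for the image of $\cB$ in the quotient by $W$. Then
\begin{equation}\label{eq:ell}
|\cB|=c\,|\cB\cap W|\,|\cB/W|,
\end{equation}
where $c>0$ depends only on the dimensions.

\subsection{A preparation lemma}
Let $E=\sum x_i\partial_i$ be the Euler operator. Put $\varepsilon=(1,0,\dots,0)\in\R^\nu$, and let $W\subset\cP(\nu)$ be the subspace of the polynomials that do not involve $x_1$.

\begin{lem}\label{lem:prep}
Let $\Phi\colon(\R^\nu,0)\to(\R^\nu,\varepsilon)$ be a germ of a $C^k$ diffeomorphism, where $1\leq\nu\leq n$. Put
\[
\Delta=|\det D\Phi(0)|,\qquad\kappa=|D\Phi(0)^{-1}\varepsilon|,\qquad\Gamma=\max\{1,\kappa^{-1}\}.
\]
Let $\Lambda$ be the set of the $g\in\cP(\nu)$ such that
\[
\big|\partial^\beta\big((E^ig)\circ\Phi\big)(0)\big|\leq\kappa^i\quad\text{for }|\beta|\leq k,\ 0\leq i\leq|D|.
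\]
Then $|\Lambda/W|\leq C\,\Gamma^C\kappa^{e_\nu}\Delta^{-a_\nu}$, where $C$ depends only on $n$ and $D$.
\end{lem}

\begin{proof}
In this proof, $\lesssim$ allows a factor $C\Gamma^C$. Let $\|g\|$ be the Euclidean length of the vector $(\partial^\beta(g\circ\Phi)(0))_{|\beta|\leq k}$. It is a norm on $\cP(\nu)$. Write $g_j$ for the component of $g$ of degree $j$, and consider the ellipsoids
\[
\cB=\Big\{\sum_{i\leq|D|}\kappa^{-2i}\|E^ig\|^2\leq1\Big\},\qquad
\cB^\circ=\Big\{\sum_{j\in D_0}\|g_j\|^2\leq1\Big\}.
\]
Then $\Lambda\subset C\cB$ and $\cB^\circ\subset C\Gamma^C\cB$.

Suppose that $g\in\cB$ has no component of degree less than $j$. Then $\prod_{j'\in D,\,j'>j}(E-j')g$ is a nonzero integer multiple of $g_j$, so $\|g_j\|\lesssim\kappa^{h_j}$. Apply \eqref{eq:ell} to the filtration by lowest degree. By \eqref{eq:e2}, we get $|\cB|\lesssim\kappa^{e_\nu+a_\nu}|\cB^\circ|$. Since $|\cB^\circ\cap W|\lesssim|\cB\cap W|$, another application of \eqref{eq:ell} gives
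\begin{equation}\label{eq:index}
|\cB/W|\lesssim\kappa^{e_\nu+a_\nu}|\cB^\circ/W|.
\end{equation}

It remains to show that $|\cB^\circ/W|\lesssim(\kappa\Delta)^{-a_\nu}$. Put $w=(x_2,\dots,x_\nu)/x_1$ and write $g_j=x_1^jq_j(w)$. The class of $g$ modulo $W$ is the collection of the $(j-1)$-jets of the $q_j$ at $w=0$, for $j\in D$. Let $H\subset\R^\nu$ be the orthogonal complement of $D\Phi(0)^{-1}\varepsilon$, and let $A$ be the differential at $0$ of $w\circ\Phi|_H$. Then $|\det A|=\kappa\Delta$.

Consider the linear map that sends the $(j-1)$-jet of $q_j$ to the $(j-1)$-jet of $g_j\circ\Phi|_H$. It is block triangular for the filtration by order, and its diagonal blocks are the substitutions by $A$ in the forms of degrees $0,\dots,j-1$. So its determinant has absolute value $(\kappa\Delta)^{\binom{j+\nu-2}{\nu}}$. (If $\nu=1$, then $H=0$ and $\kappa\Delta=1$.) The product of these maps over $j\in D$ sends $\cB^\circ/W$ into a ball of bounded radius, which gives the required bound.
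\end{proof}

\section{Proof of Main Results}

\subsection{Some reductions}\label{subsec:red}
We begin with Theorem~\ref{thm:general}~i).

\begin{set}\label{set}
Fix $n$, $D$, a bounded semialgebraic set $\Pi$, and $p>K+\max\{n-1,e\}$. Let $N$ be an integer that is large in terms of $n,D,p$, and put $\eta=1/N$ and $M=2N$. Let
\[
\Psi(t)=(1-t^2)_+^{M+1}\quad\text{and}\quad\psi=\Psi^{(N)}.
\]
The symbol $\Pi'$ stands for any image of $\Pi$ under $GL_n(\R)$. Constants $C,c>0$ may depend on $n,D,\Pi,p,N$, but not on $\Pi'$ or on the parameters $\delta,\sigma$ below. Dependence on $\sigma$ is shown by a subscript.
\end{set}

For $P\in\cP$, define
\[
F(P,\Pi')=\sup_a\Big|\int_{\Pi'}\psi(P(x))\,a(x)\,dx\Big|,
\]
where $a$ runs over the functions supported in $B$ with $\|a\|_{C^M}\leq1$. This is a bounded, lower semicontinuous function of $P$. Put
\[
\cN(\delta)=\sup_{\Pi'}|\{P\in\cP:F(P,\Pi')>\delta\}|.
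\]

\begin{prop}\label{prop:dist}
In Setting~\ref{set}, we have $\cN(\delta)\leq C\delta^{-p}$ for every $\delta>0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:general}~i) assuming Proposition~\ref{prop:dist}]
After a dilation, we may assume that $\Pi\subset\frac12B$. For $P\in\cP_D$ and $t\in\R$, put
\[
u_P(t)=\int_\Pi\psi(P(x)-t)\,dx,\qquad U_P(t)=\int_t^{t+1}u_P(s)\,ds.
\]
We have $|u_P(t)|\leq CF(P-t,\Pi)$. Therefore $\iint|u_P(t)|^{p'}dt\,dP<\infty$ for every $p'>p$.

Since $\int\Psi(t)\cos t\,dt>0$, the integral $\int U_P(t)e^{it}dt$ is a fixed nonzero multiple of $\int_\Pi e^{iP}dx$. The functions $U_P$ are $C^1$ with compact support, and they form a definable family by \cite{CM}. So their intervals of monotonicity are bounded in number, and
\[
\Big|\int_\Pi e^{iP}dx\Big|\leq C\int|U_P'|\leq C\sup|U_P|\leq C\|u_P\|_{L^{p'}(\R)}.
\]
This proves the assertion for every $p'>p$. That suffices, because $p>K+\max\{n-1,e\}$ was arbitrary.
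\end{proof}

Next we locate the points that contribute to $F$. Let $\chi(t)=c(1-|t|^2)_+^{M+1}$ on $\R^n$, normalized to have integral $1$. For $y\in\R^n$ and $\rho>0$, put
\[
G_{j,\alpha,\beta}(P,y,\rho)=\rho^{-n}\int_{\Pi'}\Psi^{(j)}(P(x))\,\big(t^\alpha\partial^\beta\chi\big)\Big(\frac{x-y}{\rho}\Big)dx.
\]
For $0\leq l\leq N$, let $G^l(P,y,\rho)$ be the maximum of $|G_{j,\alpha,\beta}(P,y,\rho)|$ over the indices with
\[
N-l\leq j\leq N,\qquad|\alpha|\leq M+kl,\qquad|\beta|\leq l.
\]
Thus $G^0\leq\dots\leq G^N\leq C$. Given $0<\delta<1/2$, put $\rho_i=\delta^{i\eta}$. For $1\leq i\leq2N$, let
\[
V_i(P)=\{y\in\R^n:G^0(P,y,\rho_i)\geq\delta^2\}.
\]
The \emph{stationary set} of $P$ is
\[
S_P=\{x\in B:|P(x)|\leq1\}\cap\bigcap_{i=1}^{2N}\big(V_i(P)+\rho_iB\big).
\]
By \cite{CM}, all these functions and sets belong to definable families, with $\delta$ and $\Pi'$ among the parameters.

\begin{lem}\label{lem:stat}
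If $a$ is supported in $B$, then
\[
\Big|\int_{\Pi'}\psi(P)\,a\,dx\Big|\leq C\|a\|_{C^M}\big(|S_P\cap\supp a|+\delta^2\big).
\]
\end{lem}

\begin{proof}
Assume that $\|a\|_{C^M}=1$. Put $\chi_i(x)=\rho_i^{-n}\chi(x/\rho_i)$, $a_0=a$ and $a_i=a_{i-1}\cdot(1_{V_i(P)}*\chi_i)$. Then $|\partial^\gamma a_{i-1}|\leq C\rho_{i-1}^{-|\gamma|}$ for $|\gamma|\leq M$, and
\[
\int_{\Pi'}\psi(P)(a_{i-1}-a_i)\,dx=\int_{2B\setminus V_i(P)}\int_{\Pi'}\psi(P(x))\,a_{i-1}(x)\,\chi_i(x-y)\,dx\,dy.
\]
In the inner integral, expand $a_{i-1}$ at $y$ to order $M-1$ in the variable $t=(x-y)/\rho_i$. The coefficients are bounded, so the polynomial part contributes at most $CG^0(P,y,\rho_i)\leq C\delta^2$. The remainder contributes at most $C(\rho_i/\rho_{i-1})^M=C\delta^2$. Finally, $\psi(P)a_{2N}$ is bounded and vanishes outside $S_P\cap\supp a$.
\end{proof}

For each $0<\sigma<1$, fix a $\sigma$-net $\Xi_\sigma$ in the unit sphere of $\R^n$ with at most $C\sigma^{1-n}$ points. Let $\cT_\sigma$ be the set of \emph{slabs} $\{|\xi\cdot x|\leq2\sigma\}$ with $\xi\in\Xi_\sigma$. The points of $B$ within distance $\sigma$ of any given proper linear subspace lie in a single slab of $\cT_\sigma$. Proposition~\ref{prop:dist} reduces to the following theorem.

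\begin{thm}\label{thm:broad}
There is a number $C_0$, depending only on $n$ and $D$, with the following property. If $N\geq C_0$, then there is an integer $L\geq1$, independent of $\sigma,\delta,\Pi'$, such that for every $\sigma$ and all sufficiently small $\delta$ (uniformly in $\Pi'$), the set
\[
\Omega=\big\{P\in\cP:|S_P\setminus(T_1\cup\dots\cup T_L)|\geq\delta^{1+\eta}\text{ for all }T_1,\dots,T_L\in\cT_\sigma\big\}
\]
has measure at most $C_\sigma\delta^{-K-e-C_0\eta}$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop:dist} assuming Theorem~\ref{thm:broad}]
Take $N\geq C_0$ such that $K+e+C_0\eta\leq p$. We will choose constants $1=\sigma_0>\sigma_1>\dots>\sigma_L=\sigma$, with $\sigma_1\leq1/10$.

Suppose that $F(P,\Pi')>\delta$, as witnessed by a function $a$, and that $P\notin\Omega$, as witnessed by $T_1,\dots,T_L$. Choose $\xi_i\in\Xi_{\sigma_i}$ with $T_i\cap B\subset\{|\xi_i\cdot x|\leq3\sigma_i\}$. Put $\zeta_i(x)=\zeta(\xi_i\cdot x/\sigma_i)$, where $\zeta$ is a fixed smooth function that equals $1$ on $[-4,4]$ and is supported in $[-5,5]$. Write
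\[
a=a\prod_{i=1}^L(1-\zeta_i)+\sum_{i=1}^La^{(i)},\qquad a^{(i)}=a\,\zeta_i\prod_{j<i}(1-\zeta_j).
\]
By Lemma~\ref{lem:stat}, the first term contributes at most $C_\sigma\delta^{1+\eta}$ to $\int_{\Pi'}\psi(P)a$. This is at most $\delta/2$ when $\delta$ is below a threshold $\delta_0$, which we take small enough for Theorem~\ref{thm:broad} too. So some $a^{(i)}$ contributes more than $\delta/(2L)$.

Let $A_i$ multiply $\xi_i$ by $10\sigma_i$ and the vectors orthogonal to $\xi_i$ by $2$. Then $a^{(i)}\circ A_i$ is supported in $B$ and has $C^M$ norm at most $C\sigma_{i-1}^{-M}$. Hence
\[
F(P\circ A_i,A_i^{-1}\Pi')>\theta_i\delta,\qquad\text{where }\theta_i=c\,\sigma_{i-1}^M/\sigma_i.
\]
There are at most $C\sigma_i^{1-n}$ choices of $\xi_i$, and $P\mapsto P\circ A_i$ has determinant $C\sigma_i^K$. For $\delta\leq\delta_0$, we conclude that
\[
\cN(\delta)\leq C_\sigma\delta^{-p}+C\sum_{i=1}^L\sigma_i^{1-n-K}\cN(\theta_i\delta).
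\]
Since $p>K+n-1$, we can choose $\sigma_1,\dots,\sigma_L$ successively so that $\theta_i\geq2$ and $C\sigma_i^{1-n-K}\theta_i^{-p}\leq1/(2L)$. By \eqref{eq:remez}, $\cN(\delta_0)$ is finite, and $\cN(\delta)=0$ for large $\delta$. So $\cN(\delta)\leq C_*\delta^{-p}$ for $\delta\geq\delta_0$, with some $C_*\geq2C_\sigma$. By induction on $j$, the same bound holds for $\delta\geq2^{-j}\delta_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:broad}}\label{subsec:broad}
We write $X\lessapprox Y$ if $X\leq C_\sigma\delta^{-C'\eta}Y$, where $C'$ depends \emph{only on $n$ and $D$}. Throughout, $N$ is large in terms of $n$ and $D$, and $\delta$ is small in terms of $\sigma$ and the data of Setting~\ref{set}. We always apply Lemma~\ref{lem:charts} with $q=2k$. By \eqref{eq:remez}, every $P\in\Omega$ satisfies $\|P\|\leq\delta^{-2k}$.

\subsubsection{}
We first define $L$. Put $L_0=0$, and suppose that $L_i$ has been defined. Let $U$ be a union of at most $L_i$ slabs, and apply Lemma~\ref{lem:charts} to
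\[
\{(P,x):x\in S_P\setminus U\}.
\]
For one of the resulting charts $\phi(P,z)$, of size $J$, let $s_1\leq\dots\leq s_n$ be the singular values of $D_z\phi$. Choose definably a corresponding orthonormal basis $\omega_1(z),\dots,\omega_n(z)$ of left singular vectors; it also depends on $P$.

A \emph{type} consists of a chart and of integer powers $\ell_1\leq\dots\leq\ell_n$ of $\delta^\eta$. The point $z$, and also $\phi(P,z)$, has this type if $\ell_j\leq s_j<\delta^{-\eta}\ell_j$ for all $j$.

By Lemma~\ref{lem:generic}, we have $s_n\leq C\delta^{-3}$ outside a set of $z$ of measure at most $C\delta^3$. The image of that set has measure at most $C\delta^2$, since $J\leq|B|$. Elsewhere, all the $s_j$ lie between two fixed powers of $\delta$, because $J\geq\delta^C$. So there is a list of at most $t_i$ types that, for every $P$, accounts for all of $S_P\setminus U$ except a set of measure $C\delta^2$. The normal vectors and widths of the slabs are parameters of a definable family, so $t_i\geq1$ can be chosen independently of $U,\sigma,\delta,\Pi'$. Put $L_{i+1}=L_i+nt_i$ and $L=L_{N+1}$.

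\subsubsection{}
Let $P\in\Omega$. Let $\mu_i$ be the minimum of $|S_P\setminus U|$ over the unions $U$ of at most $L_i$ slabs of $\cT_\sigma$. Then
\[
|B|\geq\mu_0\geq\dots\geq\mu_{N+1}\geq\delta^{1+\eta},
\]
so $\mu_{i+1}\geq c\,\delta^\eta\mu_i$ for some $i\leq N$. Fix such an $i$, and a set $U$ that realizes $\mu_i$.

There is a type whose points in $S_P\setminus U$ still have measure at least $\mu_{i+1}/(2t_i)$ after any $n$ slabs of $\cT_\sigma$ are removed. Indeed, otherwise $L_i+nt_i$ slabs would leave a measure of at most $\mu_{i+1}/2+C\delta^2<\mu_{i+1}$.

The size $J$ of the chart of this type satisfies $J\leq\mu_i$ and $\delta^{-n\eta}J\geq\mu_{i+1}/(2t_i)$. Consequently,
\begin{equation}\label{eq:prod}
\ell_1\cdots\ell_n\gtrapprox\delta.
\end{equation}
Moreover, for any $n$ slabs of $\cT_\sigma$, the set of the $z$ of this type with $\phi(P,z)$ outside these slabs has measure $\gtrapprox1$.

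\subsubsection{}
Let $z_1,\dots,z_n$ be points of this type and put $y_m=\phi(P,z_m)$. Call the tuple $(z_1,\dots,z_n)$ \emph{good} if
\begin{equation}\label{eq:good}
\big|\det\big(y_1,\dots,y_m,\omega_{m+1}(z_{m+1}),\dots,\omega_n(z_{m+1})\big)\big|\geq\sigma^n\quad\text{for }0\leq m\leq n.
\end{equation}
For $m=n$, this means that $|\det(y_1,\dots,y_n)|\geq\sigma^n$.

Choose $z_n,z_{n-1},\dots,z_1$ in this order. To obtain \eqref{eq:good}, it suffices that for $j\leq m\leq n$ the point $y_j$ have distance at least $\sigma$ from the span of
\[
y_{j+1},\dots,y_m,\ \omega_{m+1}(z_{m+1}),\dots,\omega_n(z_{m+1}).
\]
These are at most $n$ proper subspaces, and they are known when $z_j$ is chosen. So the good tuples have measure $\gtrapprox1$.

There are at most $C_\sigma$ choices of $i$, $U$ and the type. For each choice, let $\cG\subset\cP\times(0,1)^{n^2}$ be the definable set of the $(P,z_1,\dots,z_n)$ such that $\|P\|\leq\delta^{-2k}$ and the tuple is good, and apply Lemma~\ref{lem:charts} to $\cG$. If $|\cG_P|\gtrapprox1$, then $P$ lies in the base of a chart of size $\gtrapprox1$. Hence $\Omega$ is covered by at most $C_\sigma$ definable sets $\Omega'$, each attached to one choice satisfying \eqref{eq:prod}, such that $|\cG_P|\gtrapprox1$ for every $P\in\Omega'$.

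Now apply Lemma~\ref{lem:charts} to $\Omega'$, and let $u\mapsto P_u$ be one of the charts. Its Jacobian is constant up to a factor $\lessapprox1$. It is therefore enough to find a single point $u$ at which
\begin{equation}\label{eq:goal}
|\det D_uP|\lessapprox(\ell_1\cdots\ell_n)^{-K-e}.
\end{equation}
We know that the points $(u,z_1,\dots,z_n)$ with $(P_u,z_1,\dots,z_n)\in\cG$, which we also call good, form a subset of measure $\gtrapprox1$ of a unit cube.

\subsubsection{}
We choose the point. Put $y_m=\phi(P_u,z_m)$. For $0\leq m\leq n$, let $\cP_m\subset\cP$ consist of the polynomials that are invariant under translation along $y_1,\dots,y_m$. At a good point, $\cP_0=\cP$ and $\cP_n=\R$. Consider the ellipsoids
\[
\Lambda_m=\cP_m\cap\{D_uP(v):|v|\leq1\}.
\]
Choose an orthonormal basis of $(D_uP)^{-1}\cP_m$ as a definable function of $(u,z_1,\dots,z_m)$ alone, and call its image the \emph{basis of $\Lambda_m$}. Choose also definable maps $w_i$ with
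\[
w_i(P,x)\in V_i(P)\quad\text{and}\quad|w_i(P,x)-x|\leq\rho_i\qquad\text{for }x\in S_P.
\]
Consider the following functions of $(u,z_1,\dots,z_n)$, extended by zero where they are not defined:
\begin{enumerate}
\item[(i)] the coordinates of $P_u$, of $y_m$ and of $w_i(P_u,y_m)$;
\item[(ii)] the functions $G_{j,\alpha,\beta}(P_u,w_i(P_u,y_m),\rho_i)$, for the indices that occur in $G^N$;
\item[(iii)] the functions $\partial_z^\beta\big(f\circ\phi(P_u,\cdot)\big)(z_{m+1})$, for $m<n$ and $|\beta|\leq k$. Here $f$ is $\partial^\alpha g$ with $|\alpha|\leq k$ or $E^ig$ with $i\leq|D|$, and $g$ is in the basis of $\Lambda_m$.
\end{enumerate}
They are bounded in number and belong to definable families. Apply Lemma~\ref{lem:generic} to them with $\lambda_0=\delta^2$, $\lambda_1=\delta^{-3k}$ and $\tau=\delta^{C_1\eta}$. If $C_1$ is large in terms of $n$ and $D$, the exceptional sets do not cover the good points. So we can fix a good point near which all the maps above are $C^{k+1}$, and at which each listed function $h$ satisfies
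\begin{equation}\label{eq:gen}
|\nabla h|\lessapprox|h|+\delta^2\quad\text{provided that }|h|\leq\delta^{-3k}.
\end{equation}

The proviso holds in (i) and (ii). It follows that $|D_uP|\lessapprox\delta^{-2k}$, and that the derivatives of $y_m$ and $w_i(P_u,y_m)$ are $\lessapprox1$. In particular, by \eqref{eq:prod},
\begin{equation}\label{eq:ellrange}
\delta\lessapprox\ell_1\leq\dots\leq\ell_n\lessapprox1.
\end{equation}
By induction on $|\beta|$, the functions in (iii) are $\lessapprox\delta^{-2k}$, so the proviso holds for them too. From now on, $\phi$ stands for $\phi(P_u,\cdot)$. Since the basis of $\Lambda_m$ does not depend on $z_{m+1}$, we obtain for every $f$ in (iii) that
\begin{equation}\label{eq:jets}
|\partial_z^\beta(f\circ\phi)(z_{m+1})|\lessapprox1+|f(y_{m+1})|\quad\text{for }|\beta|\leq k.
\end{equation}

\subsubsection{}
Let $y$ be one of $y_1,\dots,y_n$, and let $\rho=\rho_i$ with $1\leq i\leq2N$. We claim that every $g\in\Lambda_0$ satisfies
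\begin{equation}\label{eq:crit}
|g(y)|\lessapprox\rho^{-1}+\sum_{j=1}^k\rho^j|\nabla^jg(y)|.
\end{equation}
This is where the definition of $S_P$ is used.

Write $g=D_uP(v)$ with $|v|\leq1$, put $w=w_i(P_u,y)$, and evaluate all the functions $G$ at $(P_u,w,\rho)$. Since $\delta^2\leq G^0\leq\dots\leq G^N\leq C$, there is $l<N$ with
\[
G^{l+1}\leq C\delta^{-2\eta}G^l.
\]
Choose indices $(j,\alpha,\beta)$ that realize the maximum $G^l$, and note that $j\geq1$. The derivative of $G_{j-1,\alpha,\beta}(P_u,w,\rho)$ with respect to $u$ in the direction $v$ is
\[
\sum_{|\gamma|\leq k}\frac{\rho^{|\gamma|}\partial^\gamma g(w)}{\gamma!}\,G_{j,\alpha+\gamma,\beta}
-\frac1\rho\sum_{r=1}^n(\partial_vw)_r\big(\alpha_rG_{j-1,\alpha-1_r,\beta}+G_{j-1,\alpha,\beta+1_r}\big),
\]
where $1_r$ is the $r$-th unit multi-index. By \eqref{eq:gen}, this derivative is $\lessapprox G^{l+1}$. Every $G$ that appears in it is at most $G^{l+1}$ in absolute value, and $|\partial_vw|\lessapprox1$. The term $\gamma=0$ has absolute value $|g(w)|\,G^l$. Dividing by $G^l$, we get \eqref{eq:crit} with $w$ in place of $y$. Since $|w-y|\leq\rho$, the claim follows from Taylor's formula.

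Taking $\rho=\rho_1$, we see that the constants in $\Lambda_n$ are $\lessapprox1$. That is,
\begin{equation}\label{eq:last}
|\Lambda_n|\lessapprox1.
\end{equation}

\subsubsection{}
Fix $m<n$, and put
\[
\nu=n-m,\qquad y=y_{m+1},\qquad z=z_{m+1},\qquad\ell=\ell_{m+1}.
\]
Let $\pi\colon\R^n\to\R^\nu$ be given by the last $\nu$ coordinates in the basis $y_1,\dots,y_n$. Then $\pi(y)=\varepsilon$, and $\pi$ identifies $\cP_m$ with $\cP(\nu)$ and $\cP_{m+1}$ with the subspace $W$ of Lemma~\ref{lem:prep}.

Let $H\cong\R^\nu$ be spanned by the right singular vectors of $D_z\phi$ that correspond to $\omega_{m+1}(z),\dots,\omega_n(z)$. Define $\Phi(h)=\pi(\phi(z+h))$ for small $h\in H$. By \eqref{eq:good}, the matrix with columns $\pi(\omega_{m+1}(z)),\dots,\pi(\omega_n(z))$ and its inverse are bounded by $C_\sigma$. So $\Phi$ is a local diffeomorphism. In the notation of Lemma~\ref{lem:prep}, and using \eqref{eq:ellrange}, we have
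\begin{equation}\label{eq:Phi}
\Delta\gtrapprox\ell_{m+1}\cdots\ell_n,\qquad|D\Phi(0)^{-1}|\lessapprox\ell^{-1},\qquad1\lessapprox\kappa\lessapprox\ell^{-1}.
\end{equation}
It follows that any polynomial $f$ that factors through $\pi$ satisfies
\begin{equation}\label{eq:chain}
|\nabla f(y)|\lessapprox\ell^{-1}|\nabla_z(f\circ\phi)(z)|,\qquad|Ef(y)|\leq\kappa\,|\nabla_z(f\circ\phi)(z)|.
\end{equation}

Let $g$ be in the basis of $\Lambda_m$. All the polynomials $\partial^\alpha g$ and $E^ig$ factor through $\pi$. By \eqref{eq:jets}, \eqref{eq:chain} and induction on $j$,
\[
|\nabla^jg(y)|\lessapprox\ell^{-j}(1+|g(y)|)\quad\text{for }j\leq k.
\]
Inserting this in \eqref{eq:crit} gives
\[
|g(y)|\lessapprox\rho^{-1}+(1+|g(y)|)\sum_{j=1}^k(\rho/\ell)^j.
\]
Take $\rho=\delta^{C_2\eta}\ell$, where $C_2$ is an integer that is large in terms of $n$ and $D$. By \eqref{eq:ellrange}, this is one of $\rho_1,\dots,\rho_{2N}$, because $N$ is large. The term on the right that contains $|g(y)|$ can then be absorbed on the left, so
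\[
|g(y)|\lessapprox\ell^{-1}.
\]
The second inequality in \eqref{eq:chain}, together with \eqref{eq:jets}, now gives $|E^ig(y)|\lessapprox\kappa^i\ell^{-1}$ by induction on $i$. Using \eqref{eq:jets} once more, we obtain
\[
\big|\partial_z^\beta\big((E^ig)\circ\phi\big)(z)\big|\lessapprox\kappa^i\ell^{-1}\quad\text{for }|\beta|\leq k,\ i\leq|D|.
\]

Thus $\Lambda_m$ is contained in a dilate, by a factor $\lessapprox\ell^{-1}$, of the set $\Lambda$ in Lemma~\ref{lem:prep}. The quotient $\cP_m/\cP_{m+1}$ has dimension $K_{\nu-1}$ by \eqref{eq:K}, and $\kappa^{e_\nu}\lessapprox\ell^{-e}$ by \eqref{eq:Phi}. Lemma~\ref{lem:prep} gives
\begin{equation}\label{eq:step}
|\Lambda_m/\cP_{m+1}|\lessapprox\ell_{m+1}^{-K_{\nu-1}-e}\,(\ell_{m+1}\cdots\ell_n)^{-a_\nu}.
\end{equation}
Here the volume refers to the monomials in the coordinates dual to $y_1,\dots,y_n$.

\subsubsection{}
By \eqref{eq:good}, passing to these coordinates changes volumes in $\cP$ by a factor between $c_\sigma$ and $C_\sigma$. Since $\Lambda_m\cap\cP_{m+1}=\Lambda_{m+1}$, repeated use of \eqref{eq:ell} gives
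\[
|\det D_uP|\leq C_\sigma|\Lambda_n|\prod_{m=0}^{n-1}|\Lambda_m/\cP_{m+1}|.
\]
Insert \eqref{eq:last} and \eqref{eq:step}. By \eqref{eq:K}, the total exponent of $\ell_i^{-1}$ is
\[
e+K_{n-i}+\sum_{\nu=n-i+1}^na_\nu=e+K_n=e+K,
\]
for every $i$. This proves \eqref{eq:goal}. In view of \eqref{eq:prod}, Theorem~\ref{thm:broad} follows, and with it Theorem~\ref{thm:general}~i). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:general}~ii)}\label{subsec:lower}
Write $x=(x_1,x')$. For $\xi\in\R^{n-1}$, put $s=x_1-\xi\cdot x'$. A polynomial $P\in\cP_D$ in which $x_1^k$ has coefficient $\lambda>0$ can be written uniquely as
\[
P=\lambda s^k+\sum_{i=0}^{k-1}s^iR_i(x'),
\]
where the monomials of $R_i$ have degrees in $D-i$ and $R_{k-1}$ has no linear term. The change of variables $(\lambda,\xi,R_{k-1},\dots,R_0)\mapsto P$ is triangular, and its Jacobian has absolute value $(k\lambda)^{n-1}$.

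Consider the region where
\[
\lambda\geq\lambda_0,\qquad\xi\in\Big[\frac1{2n},\frac1n\Big]^{n-1},\qquad\|R_i\|\leq\epsilon\lambda^{i/k}\text{ for all }i.
\]
Substitute $s=\lambda^{-1/k}t$. Then $\lambda^{1/k}I(P)$ is the integral over $x'\in[0,1]^{n-1}$ of
\[
\int_{-\lambda^{1/k}\xi\cdot x'}^{\lambda^{1/k}(1-\xi\cdot x')}\exp\Big(\sqrt{-1}\,\Big(t^k+\sum_{i<k}r_it^i\Big)\Big)dt,\qquad r_i=r_i(x')=O(\epsilon).
\]
By integration by parts, the part of this integral with $|t|\geq T$ is $O(T^{1-k})$ for large $T$, uniformly in the parameters. In particular the integral is uniformly bounded. For large $\lambda$, the interval of integration contains $[-T,T]$ except when $x'$ lies in a set of small measure. Hence, as $\epsilon\to0$ and $\lambda_0\to\infty$, the number $\lambda^{1/k}I(P)$ tends uniformly to $\int_\R e^{it^k}dt$. The real part of this limit is $2\Gamma(1+1/k)\cos(\pi/2k)>0$. So we can fix $\epsilon$ and $\lambda_0$ such that $|I(P)|\geq c\lambda^{-1/k}$ in the whole region.

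The sum of the exponents of $x_1$ over all the monomials of $\cP_D$ is $K$. The coefficients of the $R_i$ correspond to these monomials, except for $x_1^k$ and the $x_1^{k-1}x_j$ with $j\geq2$. So for given $\lambda$, they range over a set of measure $c\lambda^{(K-k-(k-1)(n-1))/k}$. Therefore
\[
\int_{\cP_D}|I(P)|^p\,dP\geq c\int_{\lambda_0}^\infty\lambda^{(K+n-1-p)/k}\,\frac{d\lambda}{\lambda},
\]
which is infinite for $p\leq K+n-1$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:general}, and since $n\geq2$, it suffices to show that $e_\nu\leq1$ for $1\leq\nu\leq n$. Note that $f_\nu$ is nondecreasing and $f_\nu(0)=1$.

In case (a), the first sum in \eqref{eq:e} has at most the term $j=0$.

In case (b), we may assume that $D\neq\{k\}$. Let $m$ be the largest element of $D\setminus\{k\}$, so that $k\geq2m+1\geq m+2$. The first sum is at most $1+(m-1)f_\nu(m)$. The pairs $(j,k)$ with $m<j\leq k-2$ contribute at least $(m-1)f_\nu(m)$ to the second sum.

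In case (c), the first sum is at most $kf_\nu(k)$. For $j\geq k/2$, we have $f_\nu(j)\geq2^{1-n}f_\nu(k)$, so the second sum is at least $kf_\nu(k)$. \hfill$\square$

\medskip
Lastly, we justify the remark on (c) in the introduction. By the Chernoff bound, all but an exponentially small proportion of the sets $D$ with largest element $k$ omit at least $k/10$ integers of $[k/2,3k/4-2]$ and contain at least $k/10$ integers of $[3k/4,k]$. Such a set satisfies (c) as soon as $k\geq100\cdot2^{n-1}$.

\end{document}
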